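# The passage-time theorem for reversible Markov processes in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** The passage time of a finite birth-and-death chain is a sum of independent exponential variables whose rates are the eigenvalues of the killed chain. Fill proved this by intertwining. We extend the theorem, in sample-path form, to reversible processes on general state spaces with arbitrary initial law. If the reciprocal eigenvalues are summable, the lifetime is the sum of these exponentials over a random tail of the spectrum. The ergodic version proves a conjecture of Miclo on strong stationary times. If the reciprocals are not summable but the process is intrinsically ultracontractive, the lifetime is the sum over a random subset of the spectrum. This covers Brownian motion in every bounded Lipschitz domain of every dimension.

## 1. Introduction

### 1.1 Previous results

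Karlin and McGregor [15] showed that the passage time from $0$ to $d$ of a continuous-time birth-and-death chain has the law of $\sum_{j=1}^d\xi_j/\lambda_j$. Here the $\xi_j$ are independent standard exponentials and the $\lambda_j$ are the Dirichlet eigenvalues. Fill [8] gave the first stochastic proof. He also constructed a fastest strong stationary time that is, path by path, a sum of this kind. The strongest extensions I know are the following.

* **Finite state spaces.** Diaconis and Miclo [7], Fill [9] and Swart [24] decomposed the passage time itself pathwise. Miclo [21] (see also [9, §5]) treated all finite reversible chains and all initial laws; the absorption time is then a mixture of the sums $\sum_{j\ge k}\xi_j/\lambda_j$. Ergodic counterparts are in [19, 14]. For skip-free chains the product formula for the Laplace transform remains valid [3, 9].
* **One dimension.** Identities in law are known for diffusions [16, 10] and for infinite birth-and-death chains [11]. Hudec [12] obtained a pathwise decomposition for a reflected Wright–Fisher diffusion and left other diffusions open.
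* **A conjecture.** Miclo [22] characterized the one-dimensional diffusions that have strong stationary times. For general processes he wrote [22, Remark 3]: "We believe that the finiteness of the trace of the centered Green operator is always a sufficient condition for the existence of strong stationary times."

We remove both the finiteness and the one-dimensionality, prove this conjecture, and go beyond finite trace. We work throughout with reversible processes in continuous time.

### 1.2 Setting

Let $E$ be a Borel subset of a Polish space, with an isolated absorbing point $\partial$ adjoined. Let $X$ be a Markov process with right-continuous paths, initial law $\nu$ on $E$, and lifetime $\zeta=\inf\{t:X_t=\partial\}$. The standing assumptions are as follows.

* The sub-Markov semigroup on $E$ is symmetric for a $\sigma$-finite measure $m$, and $P_t=e^{-tA}$ on the real space $L^2(m)$.
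* $A$ has an orthonormal eigenbasis $(\varphi_j)_{j\ge1}$ with eigenvalues $0\le\lambda_1<\lambda_2\le\lambda_3\le\cdots\to\infty$, and $\varphi_1>0$.
* For each $t>0$ the law of $X_t$ on $E$ has a density $\rho_t$ with respect to $m$. (Some such assumption is needed, because the spectrum does not see null sets.)
* Either $\lambda_1>0$, the *absorbing case*, or $\lambda_1=0$, $m(E)=1$, $\varphi_1=1$ and $\zeta=\infty$, the *ergodic case*.

In the ergodic case, a *strong stationary time* is a finite randomized stopping time $\tau$ such that $X_\tau$ has law $m$ and is independent of $\tau$. Every such time satisfies [1]
$$\mathbf P(\tau>t)\ge \operatorname{sep}(t):=1-\operatorname{ess\,inf}\rho_t .$$

We use two alternative hypotheses.

**(T)** *Finite trace:* $\sum_{j\ge2}1/\lambda_j<\infty$.

**(U)** *Intrinsic ultracontractivity:* for each $t>0$ there are $0<c_t\le C_t<\infty$ such that, for every $x$, the measure $P_t(x,\cdot)$ has a density between $c_t\varphi_1(x)\varphi_1$ and $C_t\varphi_1(x)\varphi_1$.

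Condition (U) holds for Brownian motion killed on leaving a bounded Lipschitz domain [5], for isotropic stable processes killed on leaving a bounded open set [18], and for Brownian motion on a compact connected manifold. In these examples (T) fails in every dimension $\ge2$, by Weyl's law.

**Definition.** A *spectral dual* of $X$ consists of three objects.

1. A Markov chain $Y$ on $\{0,1,2,\dots\}$ that leaves each $j\ge1$ at rate exactly $\lambda_j$ and then jumps to $i<j$ with some probability $q(j,i)$. The state $0$ is absorbing. We write $\widehat P_t$ for its semigroup.
2. Probability densities $\mu_j\in\operatorname{span}(\varphi_1,\dots,\varphi_j)$, $j\ge1$, with
$$A\mu_j=\lambda_j\Big(\mu_j-\sum_{1\le i<j}q(j,i)\mu_i\Big).\tag{1}$$
3. An entrance law for $Y$, that is, probability vectors $(a_t)_{t>0}$ with $a_t\widehat P_s=a_{t+s}$, such that
$$\rho_t=\sum_{j\ge1}a_t(j)\mu_j .\tag{2}$$

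Solving the finite linear system (1) gives the intertwining $P_t\mu_j=\sum_{i\ge1}\widehat P_t(j,i)\mu_i$. This is Fill's spectral dual with the states numbered backwards, except that it may skip states and may start from infinity.

We run $Y$ with the entrance law $(a_t)$. Put $\tau_k=\inf\{t>0:Y_t\le k\}$, and let $J$ be the set of states $j\ge1$ that $Y$ visits.

### 1.3 New results

**Theorem 1.** *Assume (T) or (U). Then $X$ has a spectral dual $Y$, and the two can be coupled so that the following hold.*

1. *Given $X$, the law of $(Y_s)_{s<t}$ depends only on $(X_s)_{s\le t}$. Thus the $\tau_k$ are randomized stopping times of $X$.*
2. *For $k\ge1$, given the path of $Y$ up to $\tau_k$, the point $X_{\tau_k}$ has law $\mu_{Y_{\tau_k}}$, where $\mu_0$ is the point mass at $\partial$.*
3. *There are independent standard exponentials $(\xi_j)$, independent of $J$, such that $\tau_k=\sum_{j\in J,\,j>k}\xi_j/\lambda_j$ for all $k\ge1$.*
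4. *In the ergodic case $\tau_1$ is a strong stationary time. In the absorbing case*
$$\zeta=\tau_0=\sum_{j\in J}\frac{\xi_j}{\lambda_j}\qquad\text{almost surely.}$$

The existence of the dual is the content of the next two theorems.

**Theorem 2.** *Assume (T). Then every $\varphi_i$ is bounded and integrable, and $\nu_i:=e^{\lambda_it}\int\rho_t\varphi_i\,dm$ does not depend on $t$. The functions*
$$f_k=\sum_{i\le k}\Big[\prod_{j>k}\Big(1-\frac{\lambda_i}{\lambda_j}\Big)\Big]\nu_i\varphi_i$$
*are nonnegative, and their masses $b_k=\int f_k\,dm$ are positive and increase to $1$. There is a spectral dual with $\mu_k=f_k/b_k$ and $J=\{K,K+1,\dots\}$, where $\mathbf P(K\le k)=b_k$. In the ergodic case $K=1$.*

So under (T) an ergodic process has a strong stationary time equal to $\sum_{j\ge2}\xi_j/\lambda_j$, whatever its initial law. This proves Miclo's conjecture in the setting of §1.2.

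When (T) fails, $J$ cannot contain a tail of the integers, since $\sum_{j\ge k}\xi_j/\lambda_j=\infty$. A different construction is needed.

**Theorem 3.** *Assume that (U) holds and (T) fails. Then $X$ has a spectral dual. In the ergodic case, for each $\eta>0$ it can be chosen so that*
$$\mathbf P(\tau_1>t+\eta)\le\operatorname{sep}(t)+\eta\qquad\text{for all }t>0.$$

Thus the spectral strong stationary time can be made arbitrarily close to fastest. The last result shows that, for simple spectra, (T) is the weakest condition on the eigenvalues alone that suffices.

**Proposition 4.** *Let $0=\lambda_1<\lambda_2<\cdots\to\infty$ violate (T). Then some ergodic birth-and-death chain with this spectrum, started at $0$, has no strong stationary time and no spectral dual.*

## 2. Coupling a process with its dual

We show that every spectral dual can be coupled with $X$ as in Theorem 1. Theorem 1 then follows from Theorems 2 and 3.

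**Holding times.** Take $Y$ right-continuous, with $Y_0:=Y_{0+}\le\infty$. Fix $k$, and apply the strong Markov property at $\tau_k\vee s$, where $s>0$. Given the past and the sequence of states visited from then on, the remaining holding times are independent exponentials with the prescribed rates.

The past determines $J\cap(k,\infty)$. As $s\downarrow0$, the set of positive states in that sequence is eventually $J\cap[1,k]$, and the remaining holding times converge to the full ones. Since $k$ is arbitrary, given $J$ all the holding times are independent exponentials with rates $\lambda_j$, $j\in J$.

Write the finite holding times as $\xi_j/\lambda_j$, and supply the other $\xi_j$ independently. This gives assertion 3, and the formula for $\tau_0$ in the absorbing case.

**Coupling on a grid.** We use the rule of Diaconis and Fill [6]. Regard all $\mu_j$, $j\ge0$, as densities with respect to $m+\delta_\partial$. By conservation of mass, (2) and the intertwining remain true on $E\cup\{\partial\}$ when the index $0$ is included.

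Let $h=2^{-n}$. Using independent randomness, define $Y^n$ as follows.

* Set $Y^n_h=i$ with probability proportional to $a_h(i)\mu_i(X_h)$.
* Given $Y^n_{lh}=j$, set $Y^n_{(l+1)h}=i$ with probability proportional to $\widehat P_h(j,i)\mu_i(X_{(l+1)h})$.

By induction on $l$, the normalizing sums are almost surely positive and
$$\mathbf P(Y^n_h=j_1,\dots,Y^n_{lh}=j_l,\ X_{lh}\in dy)=a_h(j_1)\prod_{r<l}\widehat P_h(j_r,j_{r+1})\;\mu_{j_l}(dy).\tag{3}$$

Let $\tau^n_k$ be the first grid time at which $Y^n\le k$. The sequence $\tau^n=(\tau_k^n)_{k\ge0}$ lies in the compact metrizable space $\mathcal K$ of nonincreasing sequences in $[0,\infty]$. By (3), $Y^n$ has the law of $Y$ sampled on the grid. So $\tau^n$ converges in law to the sequence of passage times of $Y$.

**Passing to the limit.** We use compactness for stable convergence [2, 13]. It says that if the law of $X$ is fixed, on a countably generated $\sigma$-field, and the $\tau^n$ take values in a compact metric space, then there is a joint law of $(X,\tau)$ such that, along a subsequence,
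$$\mathbf E[W(X)g(\tau^n)]\to\mathbf E[W(X)g(\tau)]\tag{4}$$
for all bounded measurable $W$ and continuous $g$. By the portmanteau theorem, (4) also holds when $g$ is the indicator of a set whose boundary is null for the law of $\tau$.

Define $Y_t=\min\{k:\tau_k\le t\}$. This process has the correct law. Replacing $W(X)$ by its conditional expectation given $(X_s)_{s\le t}$ does not change $\mathbf E[W(X)g(\tau^n\wedge t)]$. By (4) the same is true for $\tau$. This is assertion 1.

No $\tau_k$ has an atom in $(0,\infty)$. So (4) applies to the events $\{Y_{t_1}=j_1,\dots,Y_{t_p}=j_p\}$, and (3) shows that for dyadic $t>0$ the law of $X_t$ given $(Y_s)_{s\le t}$ is $\mu_{Y_t}$.

Now let $S$ be a finite stopping time of $Y$ with $Y_S<\infty$. The same statement holds at the dyadic times $S_n=2^{-n}(\lfloor2^nS\rfloor+1)$. Test it against bounded continuous functions and let $n\to\infty$. Right-continuity of $X$ and $Y$ gives the statement at $S$. This proves assertion 2.

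Almost surely, at all dyadic times, $X_t=\partial$ if and only if $Y_t=0$. Hence $\zeta=\tau_0$. In the ergodic case it follows that $Y_{\tau_1}=1$. Since $\mu_1=1$, assertion 2 then says that $\tau_1$ is a strong stationary time. ∎

We shall also use the following fact. Suppose that $g\ge0$ is a finite linear combination of integrable eigenfunctions. Differentiating $\int P_tg\,dm\le\int g\,dm$ at $t=0$ gives
$$\int Ag\,dm\ge0.\tag{5}$$

## 3. Positivity of infinite spectral products

The finite theory rests on a theorem of Micchelli and Willoughby [20, Theorem 3.2]. Applied to $cI-M$ with $c$ large, it reads:

> **(MW)** If $M$ is a symmetric $N\times N$ matrix with nonpositive off-diagonal entries and eigenvalues $0<\ell_1\le\dots\le\ell_N$, then $\prod_{j>k}(I-M/\ell_j)$ has nonnegative entries for every $k$.

Assume (T). Put $F_0=0$ and, for $k\ge1$,
$$F_k(z)=\prod_{j>k}(1-z/\lambda_j),\qquad Q_k=F_k(A).$$
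We have $0\le F_k(\lambda_i)\le1$, with $F_k(\lambda_i)=0$ for $i>k$, and $F_k(\lambda_i)\to1$ as $k\to\infty$. In particular $Q_k$ has finite rank.

**Proposition 5.** *Under (T), each $Q_k$ preserves positivity.*

To deduce this from (MW) we need finite approximations that keep the sign pattern and whose inverse eigenvalues converge in $\ell^1$. We get them by sampling the Green kernel at random points, a device familiar from [17].

*Proof.* Replacing $A$ by $A+1$ multiplies $Q_k$ by a positive constant, so we may assume $\lambda_1>0$. Let $\mathcal H=D(A^{1/2})$, with inner product
$$[f,g]=\sum_j\lambda_j\langle f,\varphi_j\rangle\langle g,\varphi_j\rangle .$$
Since $P_t$ preserves positivity, the Beurling–Deny criterion [4, Theorem 1.3.2] says that $f\in\mathcal H$ implies $|f|\in\mathcal H$ and $[|f|,|f|]\le[f,f]$.

*Step 1: point evaluations.* By (T), $v_x=\sum_j\lambda_j^{-1}\varphi_j(x)\varphi_j$ belongs to $\mathcal H$ for almost every $x$, and $\int[v_x,v_x]\,m(dx)=\sum_j1/\lambda_j$. For each $f\in\mathcal H$ we have $[f,v_x]=f(x)$ almost everywhere. So, off a single null set,
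$$[|f|,v_x]=|[f,v_x]|\tag{6}$$
for all $f$ in a countable dense subset of $\mathcal H$.

If $f_n\to f$ in $\mathcal H$, then $|f_n|$ is bounded in $\mathcal H$ and tends to $|f|$ in $L^2$. Hence it tends to $|f|$ weakly in $\mathcal H$. Therefore (6) holds for all $f\in\mathcal H$, off the same null set.

*Step 2: sampling.* Choose a probability density $w>0$ and independent points $x_1,x_2,\dots$ with law $w\,dm$. Define $B_N:\mathcal H\to\mathbb R^N$ by
$$(B_Nf)_i=\frac{[f,v_{x_i}]}{\sqrt{Nw(x_i)}} .$$
By (6), almost surely $B_N|f|=|B_Nf|$ coordinatewise for all $f$.

The operator $C_N=B_N^*B_N$ is the average of the $N$ independent operators $v_{x_i}\otimes v_{x_i}/w(x_i)$. These have integrable trace norm. Their mean $C$ satisfies $[f,Cg]=\langle f,g\rangle$, so $C=A^{-1}$. By the strong law of large numbers in the separable Banach space of trace-class operators, $C_N\to C$ in trace norm almost surely. Fix a sample with these properties.

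Let $\sigma_{N,1}\ge\sigma_{N,2}\ge\cdots$ be the eigenvalues of $C_N$. The first $N$ are the eigenvalues of $B_NB_N^*$, and the rest vanish. Each $\sigma_{N,j}$ tends to $1/\lambda_j$, and the traces converge. By Scheffé's lemma,
$$\sum_j|\sigma_{N,j}-1/\lambda_j|\to0.\tag{7}$$

*Step 3: the sign pattern.* Put $\epsilon=N^{-2}$ and $M_N=(B_NB_N^*+\epsilon I)^{-1}$. Completing the square gives
$$a^{\mathsf T}M_Na=\min_{f\in\mathcal H}\big\{[f,f]+\epsilon^{-1}\|B_Nf-a\|^2\big\},\qquad a\in\mathbb R^N.$$
Replacing $(f,a)$ by $(|f|,|a|)$ increases neither term. So $|a|^{\mathsf T}M_N|a|\le a^{\mathsf T}M_Na$. Taking for $a$ a difference of two coordinate vectors shows that the off-diagonal entries of $M_N$ are nonpositive.

*Step 4: the limit.* Put
$$\chi_N(z)=\prod_{j=k+1}^N\Big(1-\frac{\sigma_{N,j}+\epsilon}{z+\epsilon}\Big)_+,\qquad \chi(z)=\prod_{j>k}\Big(1-\frac1{\lambda_jz}\Big)_+,\quad\chi(0)=0.$$
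At an eigenvalue of $B_NB_N^*$, taking positive parts does not change the first product, because either all factors are nonnegative or one is zero. So (MW) says that $\chi_N(B_NB_N^*)$ has nonnegative entries. For nonnegative $f,g\in\mathcal H$, the vectors $B_Nf$ and $B_Ng$ are nonnegative, and therefore
$$0\le(B_Nf)^{\mathsf T}\chi_N(B_NB_N^*)B_Ng=[f,\,C_N\chi_N(C_N)g].$$

By (7) and $N\epsilon\to0$, we have $\chi_N\to\chi$ uniformly on $[z_0,\infty)$ for each $z_0>0$. All these functions take values in $[0,1]$. So $z\chi_N(z)$ converges uniformly on bounded subsets of $[0,\infty)$ to the continuous function $z\chi(z)$. Hence $C_N\chi_N(C_N)\to C\chi(C)$ in norm, and
$$0\le[f,C\chi(C)g]=\langle f,Q_kg\rangle .$$
Finally, any nonnegative $f\in L^2$ is the limit of the nonnegative functions $P_tf\in\mathcal H$. ∎

## 4. Proof of Theorem 2

**A mixture formula for the semigroup.** For $z$ in the spectrum of $A$ and $k\ge1$,
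$$zF_k(z)=\lambda_k\big(F_k(z)-F_{k-1}(z)\big).\tag{8}$$
Let $Z$ be the chain that steps from $k$ to $k-1$ at rate $\lambda_k$. By (T) it can be started from infinity. Put $w_k(t)=\mathbf P_\infty(Z_t=k)$.

By (8), $\mathbf E_n[F_{Z_t}(z)]=e^{-zt}F_n(z)$. Letting $n\to\infty$ gives $\sum_kw_k(t)F_k(z)=e^{-zt}$ on the spectrum. That is,
$$P_t=\sum_{k\ge1}w_k(t)Q_k .\tag{9}$$

**The $Q_k$ are contractions of $L^1$.** Let $0\le f\in L^1\cap L^2$. By (9) and Proposition 5,
$$\sum_kw_k(t)\|Q_kf\|_1\le\|f\|_1 .$$
Each $w_k$ is positive for some $t$, so $Q_kf\in L^1$. Since $Q_k$ has finite rank and $L^1\cap L^2$ is dense in $L^2$, the whole range of $Q_k$ lies in $L^1$. Every $\varphi_i$ is in this range for large $k$, so $\varphi_i\in L^1$.

Now (5) and (8) show that $\|Q_kf\|_1$ is nondecreasing in $k$. Hence $\mathbf P_\infty(Z_t\ge k)\,\|Q_kf\|_1\le\|f\|_1$. Letting $t\downarrow0$ gives $\|Q_kf\|_1\le\|f\|_1$.

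By symmetry $Q_k$ also contracts the supremum norm on $L^2\cap L^\infty$, and the same range argument gives $\varphi_i\in L^\infty$. So $Q_kf=\sum_iF_k(\lambda_i)\big(\int f\varphi_i\,dm\big)\varphi_i$ defines a positive contraction of $L^1$, and (9) holds on $L^1$.

**The dual.** The identity $\rho_{t+s}=P_t\rho_s$ shows that $\nu_i$ does not depend on $t$. It follows that $Q_k\rho_s\to f_k$ in $L^1$ as $s\downarrow0$. Hence $f_k\ge0$ and $b_k\le1$. With $f_0=0$ and $b_0=0$, (8) gives
$$Af_k=\lambda_k(f_k-f_{k-1}).\tag{10}$$
By (5), $b_k$ is nondecreasing. Also $b_1>0$, because $\varphi_1>0$ and $\lambda_1<\lambda_2$.

Let $s\downarrow0$ in $\rho_{t+s}=\sum_kw_k(t)Q_k\rho_s$. The right side converges in $L^1$ by dominated convergence. The left side converges weakly as a measure, by right-continuity of the paths. Thus
$$\rho_t=\sum_kw_k(t)f_k.\tag{11}$$
Integrating gives $\mathbf P(\zeta>t)=\sum_kw_k(t)b_k$. Letting $t\downarrow0$ shows that $b_k\uparrow1$. In the ergodic case the same identity forces $b_k=1$ for all $k$.

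Take $K$ independent of $Z$ with $\mathbf P(K\le k)=b_k$, and set $Y_t=Z_t\mathbf 1\{Z_t\ge K\}$. This is a Markov chain that leaves $k$ at rate $\lambda_k$. It then goes to $k-1$ with probability $b_{k-1}/b_k$, and otherwise to $0$. For $k\ge1$ we have $\mathbf P(Y_t=k)=w_k(t)b_k$. So (10) and (11) are exactly (1) and (2). ∎

**Corollary 6.** *In the absorbing case, under (T), $K=1$ almost surely if and only if $\mathbf E\zeta=\sum_j1/\lambda_j$. This holds for every regular diffusion on $[0,1]$ that starts and reflects at $0$, has no interior killing, and is absorbed at $1$ in finite mean time. So for every such diffusion $\zeta=\sum_{j\ge1}\xi_j/\lambda_j$ pathwise.*

*Proof.* The first claim follows from $\mathbf E\zeta=\sum_jb_j/\lambda_j$. The diffusion has transition densities with respect to its speed measure $m$, and in natural scale its Green kernel is $G(x,y)=1-\max(x,y)$. Hence
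$$\sum_j\frac1{\lambda_j}=\int G(y,y)\,m(dy)=\int G(0,y)\,m(dy)=\mathbf E\zeta<\infty.\qquad∎$$

When $\dim L^2(m)=N<\infty$, the same argument applies with $Z$ started at $N$, and it gives Miclo's theorem [21]. For a birth-and-death chain started at $0$ we again have $G(0,y)=G(y,y)$. So $K=1$, which is Theorem 1.1 of [8].

## 5. Proof of Theorem 3

Assume (U) and $\sum_{j\ge2}1/\lambda_j=\infty$. A product of factors $1-A/\lambda_j$ over a block of large eigenvalues is an Euler scheme for the semigroup. By divergence, such blocks can imitate any length of time.

We use *fast blocks* to follow $\rho_t$ closely, and *slow blocks* to carry the errors into the part of the dual already built. Closing up an invariant cone with Euler steps is an idea from O'Cinneide's work on phase-type laws [23]. Here the rates are prescribed, and each index can be used only once.

### 5.1 Notation

Write $\|f\|_*=\operatorname{ess\,sup}|f|/\varphi_1$. Write $f\gg0$ if $f\ge c\varphi_1$ for some $c>0$; this is an open condition for $\|\cdot\|_*$.

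The lower bound in (U) gives $\varphi_1\in L^1\cap L^\infty$ and $\rho_t\gg0$. The upper bound gives $\|\rho_t\|_*<\infty$ and $\|P_tf\|_*\le C_t\|f\|_2$. In particular all eigenfunctions have finite $\|\cdot\|_*$ norm, and convergence in $\|\cdot\|_*$ implies convergence in $L^1$.

Let $I=\{i:\lambda_i<\lambda_{i+1}\}$. This set contains $1$ and indexes the distinct eigenvalues. For $i\in I$, the projection of $\rho_t$ on the $\lambda_i$-eigenspace is $e^{-\lambda_it}\psi_i$, with $\psi_i$ independent of $t$ and possibly zero. Note that $\psi_1\gg0$.

A *multiplier* is a real function $g$ on $I$. We put $\Psi g=\sum_{i\in I}g(i)\psi_i$ when the series converges. We use the multipliers
$$e_t(i)=e^{-\lambda_it},\qquad \delta=\mathbf 1_{\{1\}},\qquad D_j(i)=1-\frac{\lambda_i}{\lambda_j},\qquad \Pi_{j,l}=\prod_{j<p\le l}D_p .$$
Multiplication by $e_t$ corresponds to $P_t$, and multiplication by $D_j$ to $1-A/\lambda_j$. Applying $P_{t/2}$ to the $L^2$ expansion of $\rho_{t/2}$ gives
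$$\|\Psi(e_t\mathbf 1_{[1,k]})-\rho_t\|_*\to0\qquad(k\to\infty).\tag{12}$$
In the same way, $t\mapsto\rho_t$ is $\|\cdot\|_*$-continuous on $(0,\infty)$.

A *ladder* is a finite or infinite sequence of multipliers $g_1,g_2,\dots$ such that:

* **(L1)** $g_j$ is supported in $[1,j]$, and $g_j(j)>0$ if $j\in I$;
* **(L2)** $\Psi g_j\gg0$;
* **(L3)** for $j\ge2$, $D_jg_j=\sum_{i<j}\kappa(j,i)g_i$ with coefficients $\kappa(j,i)\ge0$.

Given an infinite ladder, put
$$b_j=\int\Psi g_j\,dm,\qquad\mu_j=\frac{\Psi g_j}{b_j},\qquad q(j,i)=\frac{\kappa(j,i)\,b_i}{b_j}\quad(1\le i<j).\tag{13}$$
Then (1) holds. By (5), $\sum_{i\ge1}q(j,i)\le1$, and we give the remaining probability to $q(j,0)$. It remains to build a ladder that admits an entrance law satisfying (2).

### 5.2 Slow blocks

**Lemma 7.** *Let $g_1,\dots,g_k$ be a ladder with $k\in I$. Let $R$ be a multiplier that is strictly positive on $I\cap[1,k]$ and zero elsewhere, with $\Psi R\gg0$. Then for all large $l$:*

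*(a) $\Psi(\Pi_{j,l}R)\gg0$ for every $j$ with $k\le j\le l$;*

*(b) $\Pi_{k,l}R$ is a nonnegative linear combination of $g_1,\dots,g_k$.*

*Proof.* (a) Put $\alpha_p=\lambda_p-\lambda_1$ and $t_{j,l}=\sum_{j<p\le l}1/\alpha_p$. For $i\in I\cap[1,k]$,
$$\frac{\Pi_{j,l}(i)}{\Pi_{j,l}(1)}=\prod_{j<p\le l}\Big(1-\frac{\alpha_i}{\alpha_p}\Big).$$
We claim that this differs from $e^{-\alpha_it_{j,l}}$ by $o(1)$ as $l\to\infty$, uniformly in $k\le j\le l$.

For $i=1$ both quantities equal $1$. For $i>1$, fix $\theta\in(0,\tfrac12)$ and choose $j_0\ge k$ with $\alpha_i/\alpha_{j_0}\le\theta$. We have $e^{-(1+\theta)x}\le1-x\le e^{-x}$ on $[0,\theta]$. So for $j\ge j_0$ the difference is at most $\sup_{y\ge0}(e^{-y}-e^{-(1+\theta)y})\le\theta$. For $j<j_0$ both quantities lie in $[0,e^{-\alpha_it_{j_0,l}}]$, and $t_{j_0,l}\to\infty$. This proves the claim.

Hence $\Psi(\Pi_{j,l}R)/\Pi_{j,l}(1)$ is within $o(1)$, in $\|\cdot\|_*$, of $e^{\lambda_1t}P_t\Psi R$ with $t=t_{j,l}$. If $\Psi R\ge c\varphi_1$, the latter function is at least $c\varphi_1$ for every $t$. This proves (a).

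(b) Put $y=\Pi_{k,l}R$. It is strictly positive on $I\cap[1,k]$. For $i<i'$ in this set,
$$\frac{y(i')}{y(i)}=\frac{R(i')}{R(i)}\prod_{k<p\le l}\Big(1-\frac{\lambda_{i'}-\lambda_i}{\lambda_p-\lambda_i}\Big)\longrightarrow0\qquad(l\to\infty).$$
By (L1), the $g_i$ with $i\in I\cap[1,k]$ form a triangular basis of the multipliers supported in $[1,k]$. The coefficient of $g_i$ in $y$ is $y(i)/g_i(i)$ plus a fixed linear combination of the $y(i')$ with $i'>i$. It is therefore positive for large $l$. ∎

### 5.3 Building the ladder

Fix $\epsilon\in(0,1)$ and times $s_0>s_1>\cdots\downarrow0$. Fix also numbers $1>\gamma_0\ge\gamma_1\ge\cdots$, equal to zero from some index on, such that the multipliers
$$u_r=e_{s_r}(1-\gamma_r\delta)$$
satisfy $\Psi u_r\gg0$. For existence alone one can take all $\gamma_r=0$. Put
$$\epsilon_r=2^{-r-1}\epsilon,\qquad d_r=s_r-s_{r+1},\qquad\omega_r=(\gamma_r-\gamma_{r+1})e^{-\lambda_1s_r}.$$
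Then $e_{d_r}u_{r+1}=u_r+\omega_r\delta$.

**Lemma 8.** *There are an infinite ladder, indices $1=n_0<l_0<n_1<l_1<\cdots$, and numbers $\beta_r\in(1-\epsilon,1)$ with the following properties, where $G_r=g_{n_r}$.*

*(i) $G_r<u_r$ everywhere on $I$, and $\Psi(u_r-G_r)\gg0$. For $r\ge1$, also $\|\Psi(u_r-G_r)\|_1<\epsilon_r$.*

*(ii) On the fast block $\mathcal B_r=(l_r,n_{r+1}]$, condition (L3) takes the form*
$$D_jg_j=g_{j-1}\quad(l_r+1<j\le n_{r+1}),\qquad D_{l_r+1}\,g_{l_r+1}=G_r+\beta_r\omega_r\delta+g_{l_r}.$$

*(iii) $1/\lambda_j\le\epsilon_r$ for $j\in\mathcal B_r$, and $\sum_{j\in\mathcal B_r}1/\lambda_j\le d_r+\epsilon_r$.*

*Proof.* Let $g_1$ be a positive multiple of $\delta$, small enough that (i) holds for $r=0$. Suppose that the ladder has been built up to $n_r$, with (i). Write $d=d_r$.

*Step 1: a target and a remainder.* Since $G_r$ has finite support, (i) lets us choose $\beta=\beta_r\in(1-\epsilon_{r+1},1)$ with $\beta u_r>G_r$ on $I$ and $\Psi(\beta u_r-G_r)\gg0$. For $k\in I$ with $k\ge n_r$, put
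$$H=\beta u_{r+1}\mathbf 1_{[1,k]},\qquad R=\beta u_r\mathbf 1_{[1,k]}-G_r,\qquad G'=G_r+\beta\omega_r\delta .$$
Then
$$e_dH=G'+R.\tag{14}$$
Moreover $H<u_{r+1}$ on $I$, and $R>0$ on $I\cap[1,k]$. By (12) we can fix $k$ so large that
$$\Psi H\gg0,\qquad\Psi R\gg0,\qquad\Psi(u_{r+1}-H)\gg0,\qquad\|\Psi(u_{r+1}-H)\|_1<\epsilon_{r+1}.$$

Extend the ladder to length $k$ as follows. For $n_r<j\le k$, let $g_j$ be $\delta$, plus a small positive multiple of $\mathbf 1_{\{j\}}$ if $j\in I$. Then $D_jg_j$ is a positive multiple of $g_1$, so (L1)–(L3) hold.

*Step 2: the next two blocks.* For $l>k$, let $n$ be the least integer with $\sum_{l<p\le n}1/\lambda_p\ge d$. For a parameter $\theta\ge0$, define
$$g_n=\frac{e_dH}{\Pi_{l,n}}\ \text{ on }I\cap[1,k],\qquad g_n=\theta\ \text{ on }I\cap(k,n],\qquad g_n=0\ \text{ elsewhere}.$$
The denominator is positive because $k\in I$. Then set
$$g_j=\Pi_{j,n}\,g_n\quad(l<j<n),\qquad g_j=\Pi_{j,l}\,(\Pi_{l,n}\,g_n-G')\quad(k<j\le l).$$

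Since $D_i(i)=0$, each $g_j$ is supported in $[1,j]$. For $j\in I\cap(k,n]$ we have $g_j(j)=\theta\,\Pi_{j,n}(j)$. So (L1) holds whenever $\theta>0$.

By construction, $D_jg_j=g_{j-1}$ for $k+1<j\le n$ with $j\ne l+1$. At the two remaining indices, using (14),
$$D_{l+1}\,g_{l+1}=G'+g_l,\qquad D_{k+1}\,g_{k+1}=\Pi_{k,l}R .$$
So (ii) holds. By Lemma 7(b), (L3) holds for all large $l$, whatever the value of $\theta$. Property (iii) holds as soon as $1/\lambda_l\le\epsilon_r$.

*Step 3: positivity.* First take $\theta=0$. For $k<j\le l$ we have $g_j=\Pi_{j,l}R$, so $\Psi g_j\gg0$ for large $l$ by Lemma 7(a).

For $l<j\le n$, the multiplier $g_j$ equals $e_dH/\Pi_{l,j}$ on $I\cap[1,k]$ and vanishes elsewhere. Put $t_j=\min\big(d,\sum_{l<p\le j}1/\lambda_p\big)$. Then
$$\log\Pi_{l,j}(i)=-\lambda_it_j+O(1/\lambda_l),$$
uniformly in $i\le k$ and $l<j\le n$. So $g_j-e_{d-t_j}H\to0$ as $l\to\infty$, uniformly in $j$, inside a fixed finite-dimensional space.

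If $\Psi H\ge c\varphi_1$, then $\Psi(e_{d-t_j}H)\ge ce^{-\lambda_1d}\varphi_1$. Hence (L2) holds for large $l$. Also $g_n\to H$, because $t_n=d$. So for large $l$ the multiplier $G_{r+1}:=g_n$ satisfies (i) at level $r+1$.

Fix such an $l$. Conditions (L2) and (i) are open conditions on finitely many coordinates, so they persist for small $\theta>0$. Choose such a $\theta$, and put $l_r=l$ and $n_{r+1}=n$. ∎

### 5.4 The entrance law

Define $Y$ by (13), using the coefficients of Lemma 8(ii) on the fast blocks. By (i), $b_{n_r}\le1$. For large $r$ we have $\Psi u_r=\rho_{s_r}$, whose mass tends to $1$. Hence
$$b_{n_r}\to1,\qquad\|\mu_{n_r}-\rho_{s_r}\|_1\to0.\tag{15}$$

Start $Y$ at $n_p$, and let $r<p$. Consider the event that $Y$ visits exactly the states of $\mathcal B_{p-1},\dots,\mathcal B_r$, in decreasing order, and then jumps to $n_r$. The probabilities in (13) telescope, so this event has probability $b_{n_r}/b_{n_p}\ge b_{n_r}$. Given the event, the time taken has mean at most $s_r+2\epsilon_r$, by (iii). Markov's inequality gives
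$$\sup_p\mathbf P_{n_p}(Y_t>n_r)\le1-b_{n_r}+\frac{s_r+2\epsilon_r}{t}\longrightarrow0\qquad(r\to\infty).$$

So for each $t>0$ the laws $\widehat P_t(n_p,\cdot)$ are tight. Along a subsequence they converge in $\ell^1$ for $t=1,\frac12,\frac13,\dots$. By the semigroup property they then converge for all $t>0$, and the limits $a_t$ form an entrance law. By (15), with limits in $L^1$,
$$\sum_{j\ge1}a_t(j)\mu_j=\lim_pP_t\mu_{n_p}=\lim_p\rho_{t+s_p}=\rho_t .$$
This is (2), so we have a spectral dual.

### 5.5 Near-optimality

In the ergodic case $\psi_1=1$ and $\omega_r=\gamma_r-\gamma_{r+1}$. The function $\operatorname{sep}$ is nonincreasing and less than $1$. It tends to $0$, because $\|\rho_{t+1}-1\|_*\le C_1\|\rho_t-1\|_2$.

Choose $s_0\ge\eta/4$ with $\operatorname{sep}(s_0)\le\eta/2$. Take all $d_r\le\eta/4$, and let $\epsilon\le\eta/4$. Put
$$\gamma_r=(1-\epsilon)\big(1-\operatorname{sep}(s_r)\big)\ \text{ if }s_r\ge\eta/4,\qquad\gamma_r=0\ \text{ otherwise}.$$
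This sequence is nonincreasing and $\Psi u_r=\rho_{s_r}-\gamma_r\gg0$, as §5.3 requires.

Given $t>0$, let $r$ be the largest index with $s_r\ge\max(t,\eta/4)$, or $r=0$ if there is none. Then
$$\eta/4\le s_r\le t+\eta/2,\qquad\operatorname{sep}(s_r)\le\operatorname{sep}(t)+\eta/2 .$$

Start $Y$ at $n_p$, where $p>r$ and $\gamma_p=0$. For $r\le h<p$, consider the event that $Y$ visits exactly the states of $\mathcal B_{p-1},\dots,\mathcal B_h$ and then jumps to $1$. By (ii) and (13), its probability is at least $\beta_h\omega_h/b_{n_p}\ge(1-\epsilon)\omega_h$. These events are disjoint, so their total probability is at least $(1-\epsilon)\gamma_r$.

Given any one of them, $\tau_1$ is a sum of independent exponentials. By (iii), its mean is at most $s_r+\epsilon\le t+3\eta/4$ and its variance is at most $\epsilon(s_0+\epsilon)$. Chebyshev's inequality gives
$$\widehat P_{t+\eta}(n_p,1)\ge1-\operatorname{sep}(t)-\frac\eta2-2\epsilon-\frac{16\,\epsilon(s_0+\epsilon)}{\eta^2}.$$
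For $\epsilon$ small, depending only on $\eta$ and $s_0$, the right side is at least $1-\operatorname{sep}(t)-\eta$. Letting $p\to\infty$ along the subsequence gives the same lower bound for $a_{t+\eta}(1)=\mathbf P(\tau_1\le t+\eta)$. ∎

## 6. Proof of Proposition 4

We combine the classical inverse spectral construction with the known relation between (T) and strong ergodicity of birth-and-death chains (see [11, §5]). We include the argument for completeness.

Choose a probability measure $\sigma=\sum_j\sigma_j\delta_{\lambda_j}$ with all $\sigma_j>0$ and $\sum_j\sigma_je^{\lambda_j}<\infty$. Its moment problem is determinate. So its orthonormal polynomials $p_n$ are complete in $L^2(\sigma)$, and its Jacobi matrix is essentially self-adjoint with simple spectrum $\{\lambda_j\}$.

The zeros of $p_n$ are positive. Choosing signs so that $p_n(0)>0$, we have
$$zp_n=-\alpha_np_{n+1}+\beta_np_n-\alpha_{n-1}p_{n-1},\qquad\alpha_n>0\ \ (n\ge0),\quad\alpha_{-1}=0.$$
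Put $m(n)=\sigma_1p_n(0)^2$ and $\kappa_n=\sigma_1\alpha_np_n(0)p_{n+1}(0)$. By Parseval's identity, $m$ is a probability measure.

Consider the chain with birth rates $\kappa_n/m(n)$ and death rates $\kappa_{n-1}/m(n)$. Its operator $A$ on $\ell^2(m)$ is unitarily equivalent to the Jacobi matrix, and $A1=0$. So the chain is ergodic and has the prescribed spectrum.

Start it at $0$, and suppose that it has a strong stationary time or a spectral dual. In either case $\rho_t\ge c$ for some $t,c>0$. By reversibility, $\mathbf P_n(X_t=0)\ge c\,m(0)$ for all $n$. So the mean hitting times of $0$ are bounded. By the standard formula for these means,
$$S:=\sum_{i\ge0}\frac{m((i,\infty))}{\kappa_i}<\infty .$$

The functions $\varphi_j/\sqrt{\lambda_j}$, $j\ge2$, are orthonormal for the form $\sum_i\kappa_i(f(i+1)-f(i))^2$. Bessel's inequality gives
$$\sum_{j\ge2}\frac{(\varphi_j(n)-\varphi_j(0))^2}{\lambda_j}\le\sum_{i<n}\frac1{\kappa_i}.$$
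Summing against $m(n)$ yields $\sum_{j\ge2}1/\lambda_j\le S<\infty$, a contradiction. ∎

## References

1. D. Aldous, P. Diaconis, Strong uniform times and finite random walks, *Adv. Appl. Math.* 8 (1987).
2. J. R. Baxter, R. V. Chacon, Compactness of stopping times, *Z. Wahrsch. Verw. Gebiete* 40 (1977).
3. M. Brown, Y.-S. Shao, Identifying coefficients in the spectral representation for first passage time distributions, *Probab. Eng. Inform. Sci.* 1 (1987).
4. E. B. Davies, *Heat Kernels and Spectral Theory*, Cambridge University Press, 1989.
5. E. B. Davies, B. Simon, Ultracontractivity and the heat kernel for Schrödinger operators and Dirichlet Laplacians, *J. Funct. Anal.* 59 (1984).
6. P. Diaconis, J. A. Fill, Strong stationary times via a new form of duality, *Ann. Probab.* 18 (1990).
7. P. Diaconis, L. Miclo, On times to quasi-stationarity for birth and death processes, *J. Theoret. Probab.* 22 (2009).
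8. J. A. Fill, The passage time distribution for a birth-and-death chain: strong stationary duality gives a first stochastic proof, *J. Theoret. Probab.* 22 (2009); arXiv:0707.4042.
9. J. A. Fill, On hitting times and fastest strong stationary times for skip-free and more general chains, *J. Theoret. Probab.* 22 (2009); arXiv:0708.4258.
10. J. A. Fill, V. Lyzinski, Strong stationary duality for diffusion processes, arXiv:1402.5706.
11. Y. Gong, Y.-H. Mao, Hitting time distributions for denumerable birth and death processes, arXiv:1007.1039; published with C. Zhang in *J. Theoret. Probab.* 25 (2012).
12. T. Hudec, Intertwining of the Wright–Fisher diffusion, arXiv:1701.05418.
13. J. Jacod, J. Mémin, Sur un type de convergence intermédiaire entre la convergence en loi et la convergence en probabilité, *Séminaire de Probabilités* XV (1981).
14. D. Jerison, General mixing time bounds for finite Markov chains via the absolute spectral gap, arXiv:1310.8021.
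15. S. Karlin, J. McGregor, Coincidence properties of birth and death processes, *Pacific J. Math.* 9 (1959).
16. J. T. Kent, Eigenvalue expansions for diffusion hitting times, *Z. Wahrsch. Verw. Gebiete* 52 (1980).
17. V. Koltchinskii, E. Giné, Random matrix approximation of spectra of integral operators, *Bernoulli* 6 (2000).
18. T. Kulczycki, Intrinsic ultracontractivity for symmetric stable processes, *Bull. Polish Acad. Sci. Math.* 46 (1998).
19. P. Matthews, Strong stationary times and eigenvalues, *J. Appl. Probab.* 29 (1992).
20. C. A. Micchelli, R. A. Willoughby, On functions which preserve the class of Stieltjes matrices, *Linear Algebra Appl.* 23 (1979).
21. L. Miclo, On absorption times and Dirichlet eigenvalues, *ESAIM Probab. Stat.* 14 (2010).
22. L. Miclo, Strong stationary times for one-dimensional diffusions, *Ann. Inst. H. Poincaré Probab. Statist.* 53 (2017); arXiv:1311.6442 (remark numbered as in the arXiv version).
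23. C. A. O'Cinneide, Phase-type distributions and invariant polytopes, *Adv. Appl. Probab.* 23 (1991).
24. J. M. Swart, Intertwining of birth-and-death processes, arXiv:1004.5515.
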